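\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defs}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\defeq}{\overset{\text{def}}{=}}

\begin{document}

\title{Sampling Constrained Asynchronous Communication:\\
One Sequential Test Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $B$ bits reach a transmitter at a random time in an
exponentially long window, and that the receiver may look at only a fraction
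$\rho_B$ of the channel outputs. Chandar and Tchamkerten showed that
$\rho_B=\omega(1/B)$ causes no loss in capacity per unit cost or in delay,
whereas $\rho_B=o(1/B)$ rules out reliable communication with linear delay.
Their receiver uses a cascade of tests of exponentially increasing lengths.

We give a short, self-contained proof of this theorem. The cascade is
replaced by one likelihood ratio test with a constant threshold, which is
analyzed by the Bhattacharyya bound. The codebook comes from Feinstein's
greedy argument. The converse follows by running a second copy of the
receiver on pure noise.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that waits for a rare message spends nearly all
of its time listening to noise. It would like to sleep through that time
and still decode the message as soon as possible.

In the model of \cite{CTT}, a message of $B$ bits arrives at a time that is
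uniform over $2^{\beta B}$ instants and unknown to the receiver. The capacity
per unit cost $\bC(\beta)$ is determined there for a receiver that sees every
channel output. It is shown in \cite{TCC} that any constant fraction of the
outputs, chosen adaptively, gives the same capacity and the same delay.
Chandar and Tchamkerten \cite{CT} then showed that the fraction may vanish,
and that the critical order is $1/B$.

Their proof goes through a separate change-detection problem. The detector
runs typicality tests whose lengths form a tower of exponentials, each test
confirming the previous one, and is then combined with a random code. Their
converse sums over the possible sets of sampling times.

This paper gives a simpler proof of the full theorem. It has three
ingredients.
\begin{itemize}
\item[1.] The receiver wakes up periodically and goes back to sleep as soon
as noise explains its samples $w$ times better than a preamble does. One
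inequality bounds the cost of this rule and both of its error probabilities.
\item[2.] A greedy construction gives decoding regions that noise almost
never enters. The maximum error and cost constraints hold by construction,
so nothing has to be expurgated.
\item[3.] Until it first samples the codeword, any receiver behaves as it
would on pure noise. The converse is then a union bound.
\end{itemize}
Beyond elementary probability (the union bound and the inequalities of
Markov and Chebyshev), no outside result is used.

\subsection*{Related works}

The asynchronous channel is that of \cite{TCW}. The theorem proved here is
\cite[Theorem~3]{CT}, and we keep from that paper the periodic wake-up times
and the short constant preamble. Li and Tchamkerten \cite{LT} refine the
theorem, for rate per channel use, to exact location of the codeword and to
second order terms. Their receiver uses likelihood ratios in place of
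typicality but retains the cascade. We know of no earlier proof that avoids it.

Our tools are classical. The wake-up rule is a truncated one-sided version
of Wald's sequential probability ratio test \cite{Wald}. Such tests,
separated by periods of sleep, make up the DE-CuSum algorithm of Banerjee and
Veeravalli \cite{BV}, which extends Page's procedure \cite{Page}. That
algorithm is the closest precedent for our sampling rule; it is analyzed in
\cite{BV} for a permanent change, a fixed duty cycle, and no message. The
greedy construction is Feinstein's \cite{Fein}. The two conditions we impose
on a decoding region correspond to the two error terms in \cite{CTT}, and
related joint detection and decoding rules appear in \cite{Mer,LT}. The
converse rests on the same counting idea as \cite[Lemma~1]{CT}, which we
carry out by a coupling.

\subsection*{Paper organization}

Section~\ref{sec:main} gives the model and the theorem.
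Section~\ref{sec:aux} states two lemmas, one on the wake-up test and one on
the code. Section~\ref{sec:proofs} proves the lemmas and then the theorem.

\section{Main result: the minimum sampling rate}\label{sec:main}

We use the model of \cite{CT}. The channel $Q(y|x)$ is memoryless, with
finite alphabets $\cX$ and $\cY$ and input cost $k:\cX\to[0,\infty]$. An idle
transmitter produces pure noise, with law $Q_\star\defeq Q(\cdot|\star)$.
Logarithms are to base $2$, and asymptotic notation refers to $B\to\infty$.

A message $m$ is uniform over $M=2^B$ values. It arrives at an independent
time $\nu$, uniform over $\{1,\ldots,A\}$, where $A=2^{\beta B}$ (rounded to
an integer) and $\beta>0$ is the \emph{timing uncertainty per information
bit}. The transmitter picks a time $\sigma=\sigma(\nu,m)$ with
$\nu\le\sigma\le A$ and sends a codeword $c^n(m)\in\cX^n$ at times
$\sigma,\ldots,\sigma+n-1$. All the other outputs among
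$Y_1,\ldots,Y_{A+n-1}$ are independent pure noise.

The receiver samples the outputs at increasing times. After each sample it
either chooses the next sampling time or stops and declares a message. These
decisions depend only on the samples taken so far and on private randomness.
We write $\tau$ for the time at which it stops, $\cS$ for the set of times
sampled up to $\tau$, and $\hat m$ for the declared message. A code $\cC$
consists of the codewords, the rule $\sigma$, and the receiver. Conditioning
on message $m$ is denoted by $\pr_m$ and $\ex_m$.

\begin{defs}[Performance of a code]
The error probability of $\cC$ is $\max_m\pr_m(\hat m\ne m)$, and its cost is
$K(\cC)\defeq\max_m\sum_{i}k(c_i(m))$. For $\varepsilon>0$, its sampling rate
$\rho(\cC,\varepsilon)$ is the least $r\ge0$, and its delay
$d(\cC,\varepsilon)$ is the least integer $l\ge0$, such that
\[
\min_m\pr_m(|\cS|\le r\tau)\ge1-\varepsilon,
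\qquad
\min_m\pr_m(\tau-\nu\le l-1)\ge1-\varepsilon,
\]
respectively.
\end{defs}

A sequence of codes $\{\cC_B\}$ always comes with a sequence
$\varepsilon_B\to0$. We write $d_B\defeq d(\cC_B,\varepsilon_B)$, and say that
the codes have sampling rate $\rho_B\in[0,1]$ if
$\rho(\cC_B,\varepsilon_B)\le\rho_B$.

\begin{defs}[Achievable rate per unit cost]\label{def:ach}
The codes $\{\cC_B\}$ achieve $\bR$ if, for all large $B$, the error
probability is at most $\varepsilon_B$, $B/K(\cC_B)\ge\bR-\varepsilon_B$, and
$(\log d_B)/B\le\varepsilon_B$.
\end{defs}

For an input $X$ with output $Y\sim P_Y$, let
\[
\bR(X)\defeq\min\left\{\frac{I(X;Y)}{\ex k(X)},\
\frac{I(X;Y)+D(P_Y\|Q_\star)}{(1+\beta)\,\ex k(X)}\right\}.
\]
Put $\bC(\beta)\defeq\max_X\bR(X)$ and, for $\bR\in(0,\bC(\beta)]$,
\begin{equation}\label{eq:nstar}
n_B^*(\beta,\bR)\defeq\frac{B}{\bR\,\kappa},\qquad
\kappa\defeq\max\{\ex k(X):\bR(X)\ge\bR\}.
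\end{equation}
As in \cite{CT}, it is part of this definition that the maximum exists and
that $n_B^*=\Theta(B)$, that is, $0<\kappa<\infty$.\footnote{If the maximum
defining $\kappa$ is only a supremum, apply the proof below to a sequence of
inputs whose costs approach $\kappa$ and take a diagonal sequence of codes.}
The quantity $\bC(\beta)$ is the capacity per unit cost under full sampling
\cite{CTT}, and $n_B^*$ is asymptotically the least delay at rate $\bR$ for any
constant sampling rate (see \cite{TCC} and \cite[Theorem~2]{CT}). These two
facts explain the theorem but are not needed to prove it.

\begin{thm}[Minimum delay, minimum sampling rate
{\cite[Theorem~3]{CT}}]\label{thm:main}
Fix $\beta>0$.
\begin{enumerate}
\item If codes $\{\cC_B\}$ have sampling rate $\rho_B$ with
$\rho_Bd_B=o(1)$, then with probability tending to one the receiver samples no
symbol of the sent codeword, and the average error probability tends to one.
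In particular this holds when $d_B=O(B)$ and $\rho_B=o(1/B)$.
\item For every $\bR\in(0,\bC(\beta)]$ and every $\rho_B=\omega(1/B)$ there
are codes $\{\cC_B\}$ that achieve $\bR$, have sampling rate $\rho_B$, and
satisfy
\[
\limsup_{B\to\infty}\frac{d_B}{n_B^*(\beta,\bR)}\le1.
\]
\end{enumerate}
\end{thm}

For the second part, a codeword consists of a preamble of length $o(B)$ and a
payload. The preamble only serves to keep the receiver awake. The payload
carries the message and also protects against false alarms.

\section{The wake-up test and the payload code}\label{sec:aux}

\subsection{The test}

Let $P_0\ne P_1$ be distributions on $\cY$, and let $P_i^j$ denote the
$j$-fold product of $P_i$. By the Cauchy--Schwarz inequality,
\[
b\defeq\sum_y\sqrt{P_0(y)P_1(y)}<1.
\]
Fix $w\ge1$ and an integer $L\ge1$. The \emph{wake-up test} reads
$y_1,y_2,\ldots,y_L$ one at a time, and \emph{quits} right after $y_j$ if
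\begin{equation}\label{eq:quit}
P_0^j(y_1,\ldots,y_j)>w\,P_1^j(y_1,\ldots,y_j).
\end{equation}
It \emph{passes} if \eqref{eq:quit} holds for no $j\le L$.

\subsection{Results}

\begin{lemma}[Wake-up test]\label{lem:test}
On i.i.d.\ $P_1$ samples the test quits with probability at most
$1/((1-b)\sqrt w)$. On i.i.d.\ $P_0$ samples it passes with probability at most
$\sqrt w\,b^L$, and it reads at most $\sqrt w/(1-b)$ samples on average.
\end{lemma}

\begin{lemma}[Payload code]\label{lem:code}
Fix $\bR\in(0,\bC(\beta)]$ and let
$\ell\defeq\lceil n_B^*(\beta,\bR)+B^{2/3}\rceil$. For all large $B$ there are
words $u_1,\ldots,u_M\in\cX^\ell$, each of cost at most $B/\bR+o(B)$, and
disjoint sets $\cD_1,\ldots,\cD_M\subseteq\cY^\ell$ with union $\cD$, such that
\[
\min_m Q^\ell(\cD_m|u_m)\ge1-o(1)
\qquad\text{and}\qquad
A\,Q_\star^\ell(\cD)\le1/B.
\]
\end{lemma}

\section{Proofs}\label{sec:proofs}

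\subsection{Proof of Lemma~\ref{lem:test}}

Let $E_j\subseteq\cY^j$ be the set where \eqref{eq:quit} holds. On $E_j$ we
have $P_1^j\le(P_0^jP_1^j/w)^{1/2}$, and off $E_j$ we have
$P_0^j\le(wP_0^jP_1^j)^{1/2}$. Since $(P_0^jP_1^j)^{1/2}$ sums to $b^j$ over
$\cY^j$,
\begin{equation}\label{eq:bhat}
P_1^j(E_j)\le b^j/\sqrt w,\qquad P_0^j(E_j^c)\le\sqrt w\,b^j.
\end{equation}
Summing the first bound over $j$ gives the claim for $P_1$. The second bound
with $j=L$ gives the probability of passing under $P_0$. For $j\geq1$, sample
$j+1$ is read only if the first $j$ samples lie in $E_j^c$. So the mean number
of samples under $P_0$ is at most
$1+\sum_{j\ge1}\sqrt w\,b^j\le\sqrt w/(1-b)$.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:code}}

Let $X$ attain the maximum $\kappa$ in \eqref{eq:nstar}. Define a measure $\mu$
on $\cY^\ell$ and, for $u\in\cX^\ell$, a set $\cT(u)$ by
\[
\mu\defeq P_Y^\ell+A\,Q_\star^\ell,\qquad
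\cT(u)\defeq\{y\in\cY^\ell:Q^\ell(y|u)\ge BM\,\mu(y)\}.
\]
Summing the defining inequality over $\cT(u)$ gives
\begin{equation}\label{eq:small}
\mu(\cT(u))\le\frac1{BM}.
\end{equation}
Call $u$ \emph{cheap} if its cost is at most
$\ell\kappa+B^{2/3}=B/\bR+o(B)$.

Let $(X^\ell,Y^\ell)$ consist of $\ell$ independent copies of $(X,Y)$. Because
$\bR(X)\ge\bR$, the sums
\[
\sum_{i=1}^\ell\log\frac{Q(Y_i|X_i)}{P_Y(Y_i)}
\qquad\text{and}\qquad
\sum_{i=1}^\ell\log\frac{Q(Y_i|X_i)}{Q_\star(Y_i)}
\]
have means at least $\ell\bR\kappa$ and $(1+\beta)\ell\bR\kappa$, where
$\ell\bR\kappa\ge B+\bR\kappa B^{2/3}$. Their variances are $O(B)$, as is that
of $\sum_ik(X_i)$. By Chebyshev's inequality, with probability tending to one
the word $X^\ell$ is cheap and the two sums exceed $\log(2BM)$ and
$\log(2BMA)$, respectively.\footnote{If $D(P_Y\|Q_\star)=\infty$, each term of
the second sum equals $+\infty$ with a fixed positive probability and is never
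$-\infty$. That sum is then $+\infty$ with probability tending to one, so the
conclusion stands.} In that case $Q^\ell(Y^\ell|X^\ell)$ is at least $2BM$ times
each of the two terms of $\mu(Y^\ell)$. Hence
\begin{equation}\label{eq:typ}
\pr\big(X^\ell\text{ is cheap},\ Y^\ell\in\cT(X^\ell)\big)\ge1-\eta,
\qquad\eta=o(1).
\end{equation}

We now choose the words one at a time. Let $m\le M$, suppose that $u_j$ and
$\cD_j\subseteq\cT(u_j)$ have been chosen for $j<m$, and let $F$ be the union of
these $\cD_j$. By \eqref{eq:small}, $\pr(Y^\ell\in F)\le\mu(F)\le1/B$. So
\eqref{eq:typ} still holds with $\cT(X^\ell)\setminus F$ in place of
$\cT(X^\ell)$, and with $1-\eta-1/B>0$ on the right. Therefore some cheap word
$u_m$ satisfies
\[
Q^\ell\big(\cT(u_m)\setminus F\,\big|\,u_m\big)\ge1-\eta-1/B.
\]
Set $\cD_m\defeq\cT(u_m)\setminus F$. After $M$ steps, \eqref{eq:small} gives
$A\,Q_\star^\ell(\cD)\le\mu(\cD)\le1/B$.\hfill$\blacksquare$

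\subsection{Discussion}

A wake-up rule has to read very few noise samples, and it has to make an
unnecessary reading of the payload very rare. It is pointed out in
\cite[Section~IV-D]{CT} that one test of fixed length cannot do both, since the
second requirement calls for order $\log B$ samples. The cascade is the remedy
used there. A test of random length has no such conflict. By \eqref{eq:bhat},
its duration under noise has a geometric tail. The sum of this tail does not
grow with $L$, while its last term is exponentially small in $L$.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Converse}

Write $\rho,d,\varepsilon$ for $\rho_B,d_B,\varepsilon_B$. Let
$Z_1,\ldots,Z_{A+n-1}$ be pure noise, independent of $(m,\nu)$, and realize the
channel so that $Y_t=Z_t$ outside the transmission interval. Run a copy of the
receiver on $Z$ with the same private randomness. Everything the copy does is
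independent of $(m,\nu)$. Let $U$ be the set of its first
$\lfloor\rho(A+d)\rfloor$ sampling times, or of all of them if it takes fewer.

Let $H$ be the event that the true receiver samples a codeword symbol, and on
$H$ let $t$ be the first time it does so. Before time $t$ the two receivers see
the same values, so their sampling times agree up to and including $t$. Outside
an event of $\pr_m$-probability at most $2\varepsilon$, we have
\[
\tau\le\nu+d-1\qquad\text{and}\qquad|\cS|\le\rho\tau\le\rho(A+d).
\]
When these inequalities and $H$ hold, $t$ belongs to $U$ and to
$[\nu,\nu+d-1]$. A given time lies in this interval for at most $\min\{d,A\}$ of
the $A$ values of $\nu$. Since $U$ is independent of $\nu$, a union bound gives
\[
\pr_m(H)\le2\varepsilon+\rho(A+d)\,\frac{\min\{d,A\}}{A}
\le2\varepsilon+2\rho d=o(1).
\]
Outside $H$ the two receivers declare the same message, and the copy is right
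with probability $1/M$. Hence
$\pr(\hat m=m)\le2^{-B}+2\varepsilon+2\rho d=o(1)$.\hfill$\blacksquare$

\subsubsection{Achievability}

Put
\[
w\defeq\sqrt{B\rho_B},\qquad L\defeq\lceil B/w\rceil,\qquad n\defeq L+\ell,
\]
with $\ell$ as in Lemma~\ref{lem:code}. Since $\rho_B=\omega(1/B)$ and
$\rho_B\le1$,
\begin{equation}\label{eq:par}
w\to\infty,\qquad\sqrt B\le L=o(B),\qquad\rho_BL\ge w.
\end{equation}
The input $X$ attaining \eqref{eq:nstar} has $I(X;Y)\ge\bR\kappa>0$. So its
support contains a symbol $a$ with $Q(\cdot|a)\ne Q_\star$, and $k(a)<\infty$
because $\kappa<\infty$. We use the wake-up test with $P_0=Q_\star$ and
$P_1=Q(\cdot|a)$.

\textbf{Transmitter.}
A \emph{start} is a time $s\in\{1,\ldots,A\}$ with $s\equiv A\pmod L$. Its
\emph{slot} is $[s,s+L-1]$ and its \emph{window} is $[s+L,s+n-1]$. The
transmitter waits for the first start $\sigma\ge\nu$, so that
$\sigma\le\min\{A,\nu+L-1\}$. It sends $L$ copies of $a$ followed by $u_m$. The
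cost is at most $Lk(a)+B/\bR+o(B)=B/\bR+o(B)$.

\textbf{Receiver.}
The receiver sleeps until a start and runs the test on its slot. If the test
passes, it reads the window, and if these $\ell$ outputs lie in some $\cD_j$,
it stops and declares $j$. In all other cases it sleeps until the first start
after its latest sample, and repeats. If no start is left, it stops at time
$A+n-1$ with an arbitrary guess.

\textbf{Error probability and delay.}
Fix $m$ and $\nu$, and hence $\sigma$. For every start, we regard the outcome
of the test as a function of the outputs in its slot, whether or not the
receiver actually runs it. The slots of all starts $s<\sigma$ contain only
noise, and so do the windows of all starts $s\le\sigma-n$. By the two lemmas and
\eqref{eq:par}, the following events have the stated probabilities.
\begin{itemize}
\item The window of some start $s\le\sigma-n$ has its outputs in $\cD$:
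at most $A\,Q_\star^\ell(\cD)\le1/B$.
\item The test passes at some start $s$ with $\sigma-n<s<\sigma$:
at most $n\sqrt w\,b^L=o(1)$.
\item The test quits at $\sigma$: at most $1/((1-b)\sqrt w)=o(1)$.
\item The window of $\sigma$ has its outputs outside $\cD_m$: $o(1)$.
\end{itemize}
Let $G$ be the event that none of the four occurs. Then $\pr_m(G)=1-o(1)$,
uniformly in $m$. On $G$ the receiver does not stop before $\sigma$, and it is
not reading an earlier window at time $\sigma$. It therefore runs the test at
$\sigma$, reads the payload, and declares $m$ at time
\[
\tau=\sigma+n-1<\nu+n+L-1.
\]

\textbf{Sampling rate.}
Let $N_s$ be the number of samples that the test reads in the slot of $s$, plus
$\ell$ if it passes. For $s<\sigma$, Lemma~\ref{lem:test} and \eqref{eq:par} give
\[
\ex_m[N_s\,|\,\nu]\le\sqrt w\left(\frac1{1-b}+\ell\,b^L\right)=O(\sqrt w).
\]
On $G$ we have
\[
\frac{|\cS|}{\tau}\le V\defeq\frac1\sigma\Big(n+\sum_{s<\sigma}N_s\Big),
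\]
where the sum has at most $\sigma/L$ terms. Also
$\ex[1/\sigma]\le\ex[1/\nu]\le(1+\ln A)/A$. Markov's inequality now gives
\[
\pr_m(V>\rho_B)\le\frac{n(1+\ln A)}{A\rho_B}+\frac{O(\sqrt w)}{\rho_BL}=o(1),
\]
because $A$ grows exponentially in $B$, $1/\rho_B=o(B)$, and $\rho_BL\ge w$.

Finally, choose $\varepsilon_B\to0$ at least as large as
$\max_m\{\pr_m(G^c)+\pr_m(V>\rho_B)\}$, as $\bR-B/K(\cC_B)$, and as
$B^{-1}\log(n+L)$. The codes then achieve $\bR$ in the sense of
Definition~\ref{def:ach}, have sampling rate $\rho_B$, and satisfy
$d_B\le n+L=n_B^*(\beta,\bR)(1+o(1))$.\hfill$\blacksquare$

\section{Conclusion}

The sampling threshold of \cite{CT} can be reached with a single sequential
test in front of a block code, and its converse needs only a comparison with
the receiver's run on noise. The argument applies directly to
$\bR=\bC(\beta)$, to infinite divergences, and to sequences $B\rho_B$ that
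diverge arbitrarily slowly. It makes no use of the change-detection theorems
of \cite{CT}.

\end{document}
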